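\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\mathrm{TV}}

\title{A Short Proof and a Correction of the Stable Resolution Limit\\ of Total Variation Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spike deconvolution is support stable when weak noise neither creates nor removes spikes. Ferreira Da Costa and Chi stated that the Beurling-LASSO has this property for two spikes with arbitrary complex amplitudes, observed through $N$ Fourier samples, once their distance exceeds $\gamma^\star/N$. The constant $\gamma^\star$ is explicit and depends only on the point spread function. We give a short, self-contained proof of a resolution limit of this form under the same hypotheses. It rests on the implicit function theorem and one concavity argument, and uses neither duality theory nor an earlier recovery theorem. The original statement is false as printed, as we show by two counterexamples, so our theorem corrects it. For amplitudes with a real ratio we recover the original constant, with borderline separations counted as failures. For other phases we obtain a different explicit constant, which is sharp up to borderline cases. In both cases the separation must exceed the constant by a fixed, arbitrarily small margin.
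\end{abstract}

\section{Introduction}

Super-resolution asks for the positions and amplitudes of point sources that have been blurred by a band-limited point spread function (PSF). When the data are noisy, a basic requirement is that the estimate contain the right number of sources. This paper revisits the theorem of Ferreira Da Costa and Chi \cite[Theorem~6]{FC} on the separation above which total variation regularization meets this requirement for two sources.

\subsection{Observation model}

Let $g$ be the PSF, $G$ its Fourier transform and $B$ its bandwidth. For an odd number $N=2n+1$ of samples put $L=N/B$. A complex measure $\mu$ on the circle $\R/L\mathbb Z$ is observed through
\[
\Phi\mu=\int\phi\,d\mu,\qquad \phi(\tau)=\big(G(k/L)\,e^{-2\pi ik\tau/L}\big)_{|k|\le n}\in\C^N .
\]
The ground truth and the data are
\[
\mu_\star=c_1\delta_{\tau_1}+c_2\delta_{\tau_2},\qquad z=\Phi\mu_\star+w,\qquad c_1,c_2\in\C\setminus\{0\}.
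\]
We write $\beta\in(0,L/2]$ for the distance between the spikes, and call $|\arg(c_2/c_1)|\in[0,\pi]$ the \emph{phase} of $\mu_\star$. In \cite{FC} the circle is rescaled to unit length. The separation is then $\Delta=\beta/L$, so that $N\Delta=B\beta$.

\subsection{Reconstruction by total variation regularization}

The Beurling-LASSO estimator \cite{dCG} is the solution of
\begin{equation}\label{eq:blasso}
\min_\mu\ \tfrac12\|z-\Phi\mu\|_2^2+\lambda\|\mu\|_{\TV}.
\end{equation}
For $\lambda=0$ it is understood as the measure of least total variation with $\Phi\mu=z$.

\begin{defn}[Support stability \cite{DP,FC}]
The measure $\mu_\star$ is \emph{support stable} if there is $\alpha>0$ such that, for all small enough $w$ and $\lambda=\|w\|_2/\alpha$, the solution of \eqref{eq:blasso} consists of exactly two spikes, whose positions and amplitudes are within $O(\|w\|_2)$ of those of $\mu_\star$.
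\end{defn}

\subsection{Overview of the main result}

The theorem of \cite{FC} gives a constant $\gamma^\star$, recalled in Section~\ref{sec:main}, and asserts that for $N\ge N_0$ every $\mu_\star$ with $N\Delta>\gamma^\star$ is support stable. We prove the following.

\begin{thm}[Main result, informal statement]
Under the hypotheses of \cite{FC}, each closed set $\Theta$ of phases has a finite, explicit resolution limit $\gamma(\Theta)$ that depends only on the PSF. For any $\gamma>\gamma(\Theta)$ and all large $N$, every $\mu_\star$ with phase in $\Theta$ and $N\Delta\ge\gamma$ is support stable. The constant $\gamma(\{0,\pi\})$ is $\gamma^\star$, up to the treatment of ties.
\end{thm}

This is not the printed statement, which cannot be proved. There are three differences.
\begin{enumerate}
\item \emph{Phases.} Arbitrary complex amplitudes are governed by $\gamma([0,\pi])$. No fixed multiple of $\gamma^\star$ works for all PSFs (Proposition~\ref{prop:phase}).
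\item \emph{Margin.} Our $N_0$ depends on $\gamma$. The version without a margin fails even for real amplitudes (Proposition~\ref{prop:margin}).
\item \emph{Ties.} A certificate that reaches modulus exactly one away from the spikes counts as a failure. The proof in \cite{FC} also treats it so, although the formula for $\gamma^\star$ does not.
\end{enumerate}

\subsection{Connections to related works}

Dual certificates for separated spikes go back to Cand\`es and Fernandez-Granda \cite{CF}. Duval and Peyr\'e \cite{DP} showed that support stability for real measures is governed by the dual solution of minimal norm, and that this solution can be found from a linear system. The argument of \cite{FC} quotes both results and checks their hypotheses as $N\to\infty$. It applies the second result to complex measures, where it no longer holds: a maximum of $|Q|$ forces $\Re(\overline QQ')=0$, but not $Q'=0$.

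We work directly with the two-spike problem. The method of solving on a candidate support and then certifying the candidate is the primal-dual witness construction \cite{W}, which Li and Tang \cite{LT} used for complex spikes. The implicit function theorem is used for the same purpose in \cite{DP,DDP,PKP}. The condition that only the squared modulus be stationary appears, for vector-valued measures, in Golbabaee and Poon \cite{GP}. They state a sufficient condition of the same kind as our Proposition~\ref{prop:finite}(i), and part (ii) is the analogue of a necessary condition in \cite{DP}. We therefore claim no novelty for that proposition, but we prove it in full. The use of Poisson summation is taken from \cite{FC}. Our contributions are the short route through these ideas, the closed form for general phases, and the counterexamples. The role of the phase for a different, algorithm-independent notion of resolution is studied in \cite{HLW}.

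\subsection{Organization of the paper}

Section~\ref{sec:pre} gives the hypotheses and the pre-certificate. Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:nec} states the counterexamples. Their proofs, in the appendices, are not needed for the theorem.

\section{Prerequisites}\label{sec:pre}

\subsection{Hypotheses and notation}

Put $\rho=|G|^2$. The autocorrelation of $g$ and its sampled version are
\[
\kappa(\tau)=\int\rho(f)e^{2\pi if\tau}df,\qquad
\kappa_N(\tau)=\frac1L\sum_{|k|\le n}\rho(k/L)e^{2\pi ik\tau/L}.
\]
Note that $\phi(\tau)^*\phi(\tau')=L\kappa_N(\tau-\tau')$. The hypotheses of \cite{FC} are the following.
\begin{itemize}
\item[(H1)] $g\in L^2(\R)$ is real and nonzero.
\item[(H2)] $G$ vanishes outside $[-B/2,B/2]$.
\item[(H3)] $G$ is bounded.
\item[(H4)] For $\ell=0,1,2,3$, the series $\sum_{m\ne0}\kappa^{(\ell)}(\tau+mL)$ converges on $|\tau|\le L/2$ to a bounded function, whose supremum norm tends to $0$ as $N\to\infty$.
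\end{itemize}
An $L^2$ function has no point values, so the model needs a convention, which \cite{FC} leaves implicit in its use of Poisson summation. We take the sampling frequencies to be Lebesgue points of $\rho$. This is automatic if $G$ is continuous on the open band.

Both kernels are real, even and smooth. Each $\kappa^{(\ell)}$ is uniformly continuous and vanishes at infinity, by the Riemann--Lebesgue lemma. Since $\rho$ is a nonzero density, $\kappa''(0)<0$ and $|\kappa(\tau)|<\kappa(0)$ for $\tau\ne0$.

\subsection{The pre-certificate}

Let $K$ be either $\kappa$ or $\kappa_N$. Fix $\beta>0$ and $\theta\in[-\pi,\pi]$. Put $a=\beta/2$, $k_\ell=K^{(\ell)}(\beta)$, and
\[
C_\pm=(K(0)\pm k_0)(-K''(0)\pm k_2)-k_1^2 .
\]
Write $K(\tau)=\int\cos(\omega\tau)\,d\nu(\omega)$ with $\nu$ even and nonnegative. Then $C_+/4$ and $C_-/4$ are the Gram determinants in $L^2(\nu)$ of the even pair $(\cos\omega a,\,\omega\sin\omega a)$ and the odd pair $(\sin\omega a,\,\omega\cos\omega a)$. Hence both are positive exactly when the four functions $e^{\pm i\omega a}$, $\omega e^{\pm i\omega a}$ are independent in $L^2(\nu)$. In that case $K(0)\pm k_0>0$ as well. For $K=\kappa$ this always holds. For $K=\kappa_N$ it says that the four vectors $\phi(\pm a)$, $\phi'(\pm a)$ are linearly independent.

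Assume $C_\pm>0$. With $u(\tau)=K(\tau-a)+K(\tau+a)$ and $v(\tau)=K(\tau-a)-K(\tau+a)$, define
\begin{equation}\label{eq:Q}
Q=\cos\tfrac\theta2\,R+i\sin\tfrac\theta2\,S,\qquad
R=\frac{1+bk_1}{K(0)+k_0}\,u+bv',\qquad
S=\frac{1-bk_1}{K(0)-k_0}\,v+bu',
\end{equation}
where
\begin{equation}\label{eq:b}
b=\frac{k_1\,(K(0)\cos\theta-k_0)}{\cos^2\frac\theta2\,(K(0)-k_0)C_++\sin^2\frac\theta2\,(K(0)+k_0)C_-}.
\end{equation}
The function $R$ is even and $S$ is odd, so $Q(-\tau)=\overline{Q(\tau)}$. Substitution gives
\[
R(a)=S(a)=1,\qquad R'(a)=\frac{k_1-bC_+}{K(0)+k_0},\qquad S'(a)=-\frac{k_1+bC_-}{K(0)-k_0}.
\]
The value \eqref{eq:b} is the one for which $\cos^2\frac\theta2\,R'(a)+\sin^2\frac\theta2\,S'(a)=0$. Therefore
\begin{equation}\label{eq:interp}
Q(\pm a)=e^{\pm i\theta/2},\qquad (|Q|^2)'(\pm a)=0 .
\end{equation}
Collecting terms, with $A=\cos\frac\theta2\,\frac{1+bk_1}{K(0)+k_0}+i\sin\frac\theta2\,\frac{1-bk_1}{K(0)-k_0}$, we also have
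\begin{equation}\label{eq:span}
Q(\tau)=AK(\tau-a)+\overline AK(\tau+a)+b\big[e^{i\theta/2}K'(\tau-a)-e^{-i\theta/2}K'(\tau+a)\big].
\end{equation}
We denote this function by $Q_{\beta,\theta}$ when $K=\kappa$ and by $Q^N_{\beta,\theta}$ when $K=\kappa_N$. The first lives on $\R$ and the second on $\R/L\mathbb Z$. Changing the sign of $\theta$ only conjugates it.

\begin{defn}
$Q$ is \emph{non-degenerate} if $(|Q|^2)''(a)<0$ and $|Q(\tau)|<1$ for all $\tau\ne\pm a$. Otherwise it is \emph{degenerate}.
\end{defn}

\section{Main Result}\label{sec:main}

\begin{thm}[Stable resolution limit]\label{thm:main}
Assume (H1)--(H4). For a closed set $\Theta\subset[0,\pi]$ let
\[
\gamma(\Theta)=B\sup\{\beta>0:\ Q_{\beta,\theta}\text{ is degenerate for some }\theta\in\Theta\},
\]
with $\sup\emptyset=0$. Then $\gamma(\Theta)$ is finite, and the following hold.
\begin{enumerate}
\item[(a)] For every $\gamma>\gamma(\Theta)$ there is $N_0$ such that, for all odd $N\ge N_0$, every $\mu_\star$ with phase in $\Theta$ and $\Delta\ge\gamma/N$ is support stable.
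\item[(b)] If $\sup_\tau|Q_{\beta,\theta}(\tau)|>1$, then for all large $N$ no $\mu_\star$ with phase $\theta$ and $\Delta=B\beta/N$ is support stable.
\end{enumerate}
\end{thm}

The choice $\Theta=[0,\pi]$ allows arbitrary complex amplitudes. By (b), the threshold is sharp except in the borderline case of a degenerate $Q_{\beta,\theta}$ with supremum exactly one.

To compare with \cite{FC}, take $K=\kappa$. For $\theta=0$ and $\theta=\pi$, formula \eqref{eq:b} gives $b=k_1/C_+$ and $b=-k_1/C_-$ respectively. Thus $Q_{\beta,0}=\tilde r_\beta/C_+$ and $Q_{\beta,\pi}=i\tilde s_\beta/C_-$, where
\begin{equation}\label{eq:rs}
\tilde r_\beta=(-\kappa''(0)+k_2)u+k_1v',\qquad \tilde s_\beta=(-\kappa''(0)-k_2)v-k_1u'
\end{equation}
are the functions of \cite{FC}. Both have second derivative $k_2^2-\kappa''(0)^2-k_1k_3$ at $a$. The constant $\gamma^\star$ of \cite{FC} is $B$ times the supremum of the $\beta$ for which
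\[
\sup_{\tau\ge0}|\tilde r_\beta|>\tilde r_\beta(a),\quad\text{or}\quad
\sup_{\tau\ge0}|\tilde s_\beta|>\tilde s_\beta(a),\quad\text{or}\quad
k_2^2-\kappa''(0)^2-k_1k_3\ge0 .
\]
Call $\beta$ a \emph{tie} if $|\tilde r_\beta|$ or $|\tilde s_\beta|$ returns to its value at $a$ at a second point $\tau\ge0$. Then $\gamma^\star\le\gamma(\{0,\pi\})$, with equality unless a tie occurs above $\gamma^\star/B$. The proof in \cite{FC} takes for granted that none does.

For other phases, \cite{FC} uses \eqref{eq:Q} with $b=k_1/C_+$ in $R$ and $b=-k_1/C_-$ in $S$. The optimality conditions below require the same $b$ in both.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are two limits to take, $w\to0$ and $N\to\infty$. One observation handles both.

\begin{lem}[Peaks persist]\label{lem:peak}
Let $J$ be an interval or a circle, and let $U\subset J$ be a union of disjoint intervals. Let $F\in C^2(J)$ be real, with $F''\le-\eta$ on $U$ and $F\le1-\eta$ on $J\setminus U$. Suppose that $\|\tilde F-F\|_{C^2(J)}<\eta$, and that each interval of $U$ contains a point where $\tilde F=1$ and $\tilde F'=0$. Then $\tilde F''<0$ at these points, and $\tilde F<1$ at all other points of $J$.
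\end{lem}

\begin{proof}
We have $\tilde F<1$ off $U$, and $\tilde F''<0$ on each interval of $U$.
\end{proof}

\subsection{Stability for a fixed number of samples}

Translating $\mu$, or multiplying it by a unimodular constant, preserves $\|\mu\|_{\TV}$ and acts unitarily on $\Phi\mu$. We may therefore assume that the spikes of $\mu_\star$ lie at $\pm a$ and have signs $e^{\pm i\theta/2}$, where $|\theta|$ is the phase.

\begin{prop}\label{prop:finite}
Suppose that $C_\pm>0$ for $K=\kappa_N$.
\begin{enumerate}
\item[(i)] If $Q^N_{\beta,\theta}$ is non-degenerate, then $\mu_\star$ is support stable.
\item[(ii)] If $\max|Q^N_{\beta,\theta}|>1$, then $\mu_\star$ is not support stable.
\end{enumerate}
\end{prop}

\begin{proof}
Describe a two-spike measure by $\xi=(c_1,c_2,\tau_1,\tau_2)\in\C^2\times\R^2$, with $\xi_\star$ describing $\mu_\star$. Regard all spaces as real Euclidean spaces. Let $M(\xi)=\sum_sc_s\phi(\tau_s)$, with derivative $D(\xi)$, and put $D=D(\xi_\star)$. The map $D$ is injective, because $\phi(\pm a),\phi'(\pm a)$ are independent. On two-spike measures the objective \eqref{eq:blasso} is
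\[
E(\xi)=\tfrac12\|z-M(\xi)\|_2^2+\lambda(|c_1|+|c_2|).
\]
For $p\in\C^N$ put $Q_p(\tau)=\phi(\tau)^*p$, and let $\sigma(\xi)=(\sgn c_1,\sgn c_2,0,0)$. The entries of $D(\xi)^\top p$ are $Q_p(\tau_s)$ and $\Re(\overline{c_s}Q_p'(\tau_s))$. Hence
\begin{equation}\label{eq:stat}
D(\xi)^\top p=\sigma(\xi)\iff Q_p(\tau_s)=\sgn c_s\ \text{ and }\ (|Q_p|^2)'(\tau_s)=0\quad(s=1,2).
\end{equation}
For the residual $p=(z-M(\xi))/\lambda$, this is the equation $\nabla E(\xi)=0$. Since $b$ is real, \eqref{eq:span} shows that $Q^N_{\beta,\theta}=Q_{p_\star}$ for some $p_\star$ in the range of $D$. By \eqref{eq:interp} and \eqref{eq:stat}, $D^\top p_\star=\sigma(\xi_\star)$.

\emph{The residual.} Let $\Pi$ be the orthogonal projection onto $(\operatorname{range}D)^\perp$. We claim that if $\nabla E(\xi)=0$, $w=O(\lambda)$ and $\xi-\xi_\star=O(\lambda)$, then
\begin{equation}\label{eq:res}
p=p_\star+\Pi w/\lambda+O(\lambda).
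\end{equation}
Indeed, $\lambda p=w-D(\xi-\xi_\star)+O(\lambda^2)$, so $p$ is bounded and $\Pi p=\Pi w/\lambda+O(\lambda)$. Next, \eqref{eq:stat} gives $D^\top p=\sigma(\xi_\star)+O(\lambda)$, so the component of $p$ in the range of $D$ is $p_\star+O(\lambda)$. This proves the claim.

\emph{Proof of (i).} The gradient $\nabla E=D(\xi)^\top(M(\xi)-z)+\lambda\sigma(\xi)$ is smooth in $(\xi,\lambda,w)$ near $(\xi_\star,0,0)$. At that point it vanishes, and its Jacobian in $\xi$ is the invertible matrix $D^\top D$. The implicit function theorem gives a critical point $\xi$ with $\xi-\xi_\star=O(\lambda+\|w\|_2)$.

By non-degeneracy and compactness, $F=|Q_{p_\star}|^2$ satisfies the hypothesis of Lemma~\ref{lem:peak} for some $\eta>0$, where $U$ consists of small intervals centered at $\pm a$. Choose $\alpha>0$ so that $\|p-p_\star\|_2\le2\alpha$ implies $\||Q_p|^2-F\|_{C^2}<\eta$. Let $\|w\|_2\le\alpha\lambda$, with $\lambda>0$ small. By \eqref{eq:res}, \eqref{eq:stat} and Lemma~\ref{lem:peak}, we have $|Q_p|<1$ except at the two positions $\tau_s$ of $\xi$, where $Q_p=\sgn c_s$. Expanding the square gives, for every measure $\mu$,
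\[
\tfrac12\|z-\Phi\mu\|_2^2+\lambda\|\mu\|_{\TV}-E(\xi)
=\tfrac12\|\Phi\mu-M(\xi)\|_2^2+\lambda\Big(\|\mu\|_{\TV}-\Re\!\int\overline{Q_p}\,d\mu\Big).
\]
Both terms on the right are nonnegative. They vanish together only if $\Phi\mu=M(\xi)$ and $\mu$ is carried by $\{\tau_1,\tau_2\}$. Since $\phi(\tau_1)$ and $\phi(\tau_2)$ are independent, $\sum_sc_s\delta_{\tau_s}$ is the unique solution of \eqref{eq:blasso}. Its error is $O(\lambda)$, which is $O(\|w\|_2)$ when $\lambda=\|w\|_2/\alpha$.

If $w=0$ and $\lambda=0$, any $\mu$ with $\Phi\mu=z$ satisfies $\|\mu\|_{\TV}\ge\Re\int\overline{Q_{p_\star}}\,d\mu=\|\mu_\star\|_{\TV}$. Equality forces $\mu=\mu_\star$ in the same way.

\emph{Proof of (ii).} Suppose that $\mu_\star$ is support stable. Take $w=\varepsilon\Phi\mu_\star$ with $\varepsilon\downarrow0$, so that $\Pi w=0$. The solution of \eqref{eq:blasso} is a critical point of $E$ within $O(\lambda)$ of $\xi_\star$, so $p\to p_\star$ by \eqref{eq:res}. Adding $c\,\delta_\tau$ to the solution changes the objective by at most $\lambda(|c|-\Re(\overline cQ_p(\tau)))+O(|c|^2)$. Minimality forces $|Q_p|\le1$, and hence $|Q_{p_\star}|\le1$.
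\end{proof}

\subsection{Asymptotic analysis of the pre-certificate}

We first show that
\begin{equation}\label{eq:conv}
\sup_{|\tau|\le3L/4}|\kappa_N^{(\ell)}(\tau)-\kappa^{(\ell)}(\tau)|\longrightarrow0\qquad(\ell\le3).
\end{equation}
The $1/L$-periodization of $f\mapsto(2\pi if)^\ell\rho(f)e^{2\pi if\tau}$ has Fourier coefficients $L\kappa^{(\ell)}(\tau+mL)$. It has a Lebesgue point at $0$, with value $L\kappa_N^{(\ell)}(\tau)$. A Fourier series is Ces\`aro summable to the value of the function at every Lebesgue point (the Fej\'er--Lebesgue theorem \cite[Ch.~III]{Z}). Here the series converges by (H4), so $\kappa_N^{(\ell)}(\tau)=\sum_m\kappa^{(\ell)}(\tau+mL)$. Now (H4) gives \eqref{eq:conv} on $|\tau|\le L/2$. On the remaining range both terms tend to $0$, because $\kappa_N$ is $L$-periodic and $\kappa^{(\ell)}$ vanishes at infinity.

In the next lemma we allow $N_j=\infty$, meaning $K=\kappa$ and $L_j=\infty$.

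\begin{lem}\label{lem:limit}
Let $N_j\to\infty$, $\theta_j\to\theta$ and $\beta_j\to\beta\in(0,\infty]$, with $\beta_j\le L_j/2$. Then $C_\pm>0$ for large $j$. If $\beta=\infty$ or $Q_{\beta,\theta}$ is non-degenerate, then $Q_j=Q^{N_j}_{\beta_j,\theta_j}$ is non-degenerate for large $j$.
\end{lem}

\begin{proof}
By \eqref{eq:conv}, $\kappa_{N_j}^{(\ell)}(\beta_j)\to\kappa^{(\ell)}(\beta)$, where the limit is $0$ if $\beta=\infty$. So the numbers $C_\pm$ have positive limits, and $A$ and $b$ converge. If $\beta=\infty$, then $A\to e^{i\theta/2}/\kappa(0)$ and $b\to0$.

By symmetry it suffices to consider $F_j(x)=|Q_j(\beta_j/2+x)|^2$ on $J_j=[-\beta_j/2,(L_j-\beta_j)/2]$. On this interval, \eqref{eq:span} evaluates the kernel at $x\in[-L_j/2,L_j/2]$ and at $x+\beta_j\in[\beta_j/2,3L_j/4]$. Hence \eqref{eq:conv} gives $\|F_j-F\|_{C^2(J_j)}\to0$, where
\[
F(x)=|Q_{\beta,\theta}(\beta/2+x)|^2\quad\text{if }\beta<\infty,\qquad F(x)=\kappa(x)^2/\kappa(0)^2\quad\text{if }\beta=\infty .
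\]
In both cases $F''(0)<0$, $F<1$ on $(-\beta,\infty)\setminus\{0\}$, and $F$ vanishes at infinity. So there are a small interval $U$ centered at $0$ and $\eta>0$ such that $F''\le-\eta$ on $U$ and $F\le1-\eta$ on the rest of $(-3\beta/4,\infty)$. For large $j$ this range contains $J_j$. Since $F_j(0)=1$ and $F_j'(0)=0$, Lemma~\ref{lem:peak} applies.
\end{proof}

\subsection{End of the proof}

If $\gamma(\Theta)$ were infinite, there would be degenerate $Q_{\beta_j,\theta_j}$ with $\beta_j\to\infty$ and $\theta_j$ convergent. This contradicts Lemma~\ref{lem:limit} with $N_j=\infty$.

If (a) failed, there would be $N_j\to\infty$ and unstable measures with $\beta_j\ge\gamma/B$ and $|\theta_j|\in\Theta$. Along a subsequence, $\theta_j\to\theta$ with $|\theta|\in\Theta$, and $\beta_j\to\beta\in[\gamma/B,\infty]$. Either $\beta=\infty$, or $Q_{\beta,\theta}$ is non-degenerate by the definition of $\gamma(\Theta)$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:finite}(i) then make these measures stable for large $j$, a contradiction.

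Finally, \eqref{eq:conv} gives $Q^N_{\beta,\theta}\to Q_{\beta,\theta}$ pointwise, so (b) follows from Proposition~\ref{prop:finite}(ii). \qed

\section{Necessity of the Corrections}\label{sec:nec}

Since $\gamma^\star\le\gamma(\{0,\pi\})$, each of the following results contradicts the statement in \cite{FC}, whichever way ties are counted. In both, $G$ is continuous on $\R$.

\begin{prop}[The phase matters]\label{prop:phase}
For every $\Lambda\ge1$ there are a PSF satisfying (H1)--(H4), a phase $\theta$ and a number $\gamma>\Lambda\,\gamma(\{0,\pi\})$ such that, for all large $N$, no $\mu_\star$ with phase $\theta$ and $\Delta=\gamma/N$ is support stable.
\end{prop}

\begin{prop}[The margin is needed]\label{prop:margin}
There is a PSF satisfying (H1)--(H4) such that, for infinitely many odd $N$, some $\mu_\star$ with $c_2=\pm c_1$ and $\Delta>\gamma(\{0,\pi\})/N$ is not support stable.
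\end{prop}

\section{Conclusions}

The stable resolution limit for two spikes follows from the stationarity equations of a six-parameter problem and the persistence of strict peaks. These equations also show that the relative phase enters the limit in a way that the two real cases do not control. The PSFs in our counterexamples are built for the purpose. We have not determined whether $\gamma([0,\pi])=\gamma^\star$ for the standard PSFs tabulated in \cite{FC}, such as the ideal low-pass filter.

\appendix

\section{Proof of Proposition~\ref{prop:phase}}

For real amplitudes, $\kappa'''(\beta)$ enters the curvature at a spike with the sign of $-\kappa'(\beta)$. For some other phases it enters with the opposite sign. We therefore give $\kappa'''$ a tall one-sided peak at a distant point $T$.

\paragraph{The PSF.} Let $\kappa_0(\tau)=\int_{-1}^1(1-|\omega|)\cos(\omega\tau)\,d\omega=2(1-\cos\tau)/\tau^2$. Then $\kappa_0(0)=1$, $\kappa_0''(0)=-1/6$, and $\kappa_0''<0$ on $[-\frac12,\frac12]$. Take $T\in\frac\pi2+2\pi\mathbb N$ with $T\ge9$. Then $\kappa_0(T)=2/T^2$, and $\kappa_0'(\tau)\ge2\tau^{-2}(\cos1-4/\tau)>0$ on $[T-1,T+1]$. Fix $\varepsilon>0$ with
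\[
8\varepsilon\le T^{-2},\qquad 2\varepsilon<\min_{[T-1,T+1]}\kappa_0' .
\]
Let $\omega_0\in[1,2]$ and $\Omega>\omega_0$ be zeros of $1+\sin\omega T$, and put
\[
\kappa=\kappa_0+\varepsilon h,\qquad h(\tau)=\int_{\omega_0}^\Omega\frac{1+\sin\omega T}{\omega^4}\cos(\omega\tau)\,d\omega .
\]
The spectrum $\rho$ of $\kappa$ is even, nonnegative, continuous and piecewise smooth, with bandwidth $B=\Omega/\pi$. Two integrations by parts give $\kappa^{(\ell)}(\tau)=O(\tau^{-2})$. So $G=\sqrt\rho$ satisfies (H1)--(H4).

Clearly $|h|,|h'|,|h''|\le2$. Moreover
\[
h'''(\tau)=I_s(\tau)+\tfrac12I_c(\tau-T)-\tfrac12I_c(\tau+T),\qquad
I_c(y)+iI_s(y)=\int_{\omega_0}^\Omega\frac{e^{i\omega y}}\omega\,d\omega .
\]
Integration by parts gives $|\int_s^te^{ix}x^{-1}dx|\le2/s$ for $0<s<t$. Hence $|I_c(y)|\le2/|y|$. Splitting the integral at $\omega|y|=1$ also gives $|I_s|\le3$ and $I_c\ge-2$. Thus, for $\tau\ge-\frac12$,
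\begin{equation}\label{eq:h}
h'''(\tau)\ge-5,\qquad |h'''(\tau)|\le6\ \text{ if }|\tau-T|\ge\tfrac12,\qquad h'''(T)\ge\tfrac12\log(\Omega/\omega_0)-4 .
\end{equation}

\paragraph{Real amplitudes.} In this paragraph $o(1)$ tends to $0$ as $\beta\to\infty$ and $\varepsilon\to0$, uniformly in $T$, $\Omega$ and $x$. Let $q(x)$ be $\tilde r_\beta(a+x)/C_+$ (upper signs) or $\tilde s_\beta(a+x)/C_-$ (lower signs). By \eqref{eq:rs},
\[
C_\pm\,q(x)=(-\kappa''(0)\pm k_2)[\kappa(x)\pm\kappa(\beta+x)]+k_1[\pm\kappa'(x)-\kappa'(\beta+x)].
\]
Here $k_0,k_1,k_2=o(1)$ and $C_\pm=\frac16+o(1)$. Therefore $q(x)=\kappa_0(x)+o(1)$ for $x\ge-a$. For $|x|\le\frac12$, \eqref{eq:h} gives
\[
q''(x)=\kappa_0''(x)-\varepsilon k_1h'''(\beta+x)/C_\pm+o(1).
\]
If $|\beta-T|\ge1$, the middle term is $o(1)$, because $|h'''(\beta+x)|\le6$. If $|\beta-T|<1$, then $k_1>0$ and $h'''\ge-5$, so the middle term is at most $o(1)$.

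Consequently there are absolute constants $\beta_1,\varepsilon_1>0$ with the following property. For $\beta\ge\beta_1$ and $\varepsilon\le\varepsilon_1$, we have $q>0$ and $q''<0$ on $[-\frac12,\frac12]$, and $|q|<1$ on the rest of $[-a,\infty)$. Since $q(0)=1$ and $q'(0)=0$, both $Q_{\beta,0}$ and $Q_{\beta,\pi}$ are non-degenerate. Hence $\gamma(\{0,\pi\})\le B\beta_1$ for every $\Omega$. We may also assume that the denominator of \eqref{eq:b} lies in $[\frac1{12},1]$ for these $\beta$ and $\varepsilon$.

\paragraph{A bad phase.} Fix $T>\Lambda\beta_1$, and then $\varepsilon\le\varepsilon_1$ as above. Take $\beta=T$ and $\cos\theta=T^{-2}$. Then $k_1\ge\kappa_0'(T)-2\varepsilon>0$, and
\[
\kappa(0)\cos\theta-k_0\le-T^{-2}+4\varepsilon\le-\tfrac12T^{-2}.
\]
So $b$ is negative, bounded, and bounded away from $0$ as $\Omega\to\infty$. By \eqref{eq:Q},
\[
\tfrac12(|Q_{T,\theta}|^2)''(a)=\cos^2\tfrac\theta2\,\big(R'(a)^2+R''(a)\big)+\sin^2\tfrac\theta2\,\big(S'(a)^2+S''(a)\big).
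\]
The only unbounded terms are $bv'''(a)=-bk_3$ in $R''(a)$ and $bu'''(a)=bk_3$ in $S''(a)$. The expression therefore equals $-bk_3\cos\theta+O(1)$, which tends to $+\infty$ by \eqref{eq:h}. For large $\Omega$, \eqref{eq:interp} then gives $\sup|Q_{T,\theta}|>1$. Theorem~\ref{thm:main}(b) completes the proof, with $\gamma=BT$. \qed

\section{Proof of Proposition~\ref{prop:margin}}

We choose the spectrum so that, along a subsequence of $N$, the sampling error points in every even polynomial direction infinitely often.

\paragraph{The PSF.} Take $B=1$. Let $\rho_0$ be smooth and even on $\R$, positive on $(-\frac12,\frac12)$ and zero elsewhere. Let $(h_j)_{j\ge1}$ list each of the monomials $\pm f^{2m}$, $m\ge0$, infinitely often. Put $N_j=3^{j^2}$ and
\[
\rho(f)=\rho_0(f)\Big(1+\sum_{i\ge1}N_i^{-2}h_i(f)\cos(2\pi N_if)\Big)\ge\tfrac12\rho_0(f).
\]
Since $|f|\le\frac12$ on the support, the functions $\rho_0h_i$ are bounded in $C^4$ uniformly in $i$. Hence
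\[
|\kappa^{(\ell)}(\tau)|\lesssim(1+|\tau|)^{-4}+\sum_iN_i^{-2}\big(1+\big||\tau|-N_i\big|\big)^{-4}=O(\tau^{-2}),
\]
and $G=\sqrt\rho$ satisfies (H1)--(H4). For a fixed smooth function $\psi$ we have
\begin{equation}\label{eq:quad}
\frac1{N_j}\sum_k(\rho\psi)(k/N_j)-\int\rho\psi=N_j^{-2}\Big(\int\rho_0h_j\psi+o(1)\Big).
\end{equation}
Indeed, by Poisson summation, $\rho_0$ and the terms $i<j$ contribute $O(N_j^{-4})$. The terms $i>j$ contribute $O(\sum_{i>j}N_i^{-2})=o(N_j^{-2})$. In the term $i=j$ the cosine equals $1$ at every sample, while the oscillatory integral tends to $0$.

\paragraph{The critical separation.} If $Q_{\beta,\pi}$ is non-degenerate, then $|S|\le1$, and Bernstein's inequality gives $2=S(a)-S(-a)\le\pi\beta$. So all small $\beta$ are degenerate, and $\gamma(\{0,\pi\})>0$. From now on let $\beta=\gamma(\{0,\pi\})$. Non-degeneracy is an open condition, by Lemma~\ref{lem:limit} with $N_j=\infty$. Hence $Q_{\beta,\theta}$ is degenerate for some $\theta\in\{0,\pi\}$.

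If $\theta=0$, let $q=R$ and $e_\tau(f)=\cos(2\pi f\tau)$. If $\theta=\pi$, let $q=S$ and $e_\tau(f)=\sin(2\pi f\tau)$. Let $q_j$ be the corresponding function for $K=\kappa_{N_j}$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\rho\,df)$, and $\langle\cdot,\cdot\rangle_j$ for its Riemann sum on $N_j^{-1}\mathbb Z$. With dots denoting derivatives in $\tau$, put $V=\operatorname{span}\{e_a,\dot e_a\}$. By \eqref{eq:Q},
\[
q(\tau)=\langle e_\tau,p\rangle,\qquad q_j(\tau)=\langle e_\tau,p_j\rangle_j,\qquad\text{with }p,p_j\in V\text{ and }p_j\to p\ne0 .
\]
Both functions have value $1$ and derivative $0$ at $a$. Thus $\langle\cdot,p_j\rangle_j$ and $\langle\cdot,p\rangle$ agree on $V$.

Degeneracy means that $|q(\tau_0)|\ge1$ for some $\tau_0\ge0$ with $\tau_0\ne a$, or that $q''(a)\ge0$. Put $y=\sgn(q(\tau_0))\,e_{\tau_0}$ in the first case and $y=\ddot e_a$ in the second. In both cases $y\notin V$. Let $y^\perp$ be the component of $y$ orthogonal to $V$ in $L^2(\rho\,df)$. Applying \eqref{eq:quad} to $y^\perp$ times a basis of $V$ gives
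\[
\langle y,p_j\rangle_j-\langle y,p\rangle
=\langle y^\perp,p_j\rangle_j-\langle y^\perp,p_j\rangle
=N_j^{-2}\Big(\int\rho_0h_j\,y^\perp p+o(1)\Big).
\]
The product $y^\perp p$ is even, analytic and not identically zero. By the Weierstrass approximation theorem, $\int\rho_0f^{2m}y^\perp p\ne0$ for some $m$. So the right side is positive for infinitely many $j$.

For these $j$, either $|q_j(\tau_0)|>1$ or $q_j''(a)>0$. In both cases $\max|Q^{N_j}_{\beta,\theta}|>1$. By continuity this persists when $\beta$ is slightly increased, by an amount depending on $j$. Proposition~\ref{prop:finite}(ii) completes the proof. \qed

\medskip
The argument applies to any degenerate $Q_{\beta,\theta}$ with $\theta\in\{0,\pi\}$. For this PSF, therefore, a tie would also destroy stability for infinitely many $N$.

\begin{thebibliography}{99}
\bibitem{FC} M. Ferreira Da Costa and Y. Chi, ``On the stable resolution limit of total variation regularization for spike deconvolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. Numbering follows the revised version of arXiv:1910.01629.
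\bibitem{dCG} Y. de Castro and F. Gamboa, ``Exact reconstruction using Beurling minimal extrapolation,'' \emph{J. Math. Anal. Appl.}, vol.~395, 2012.
\bibitem{DP} V. Duval and G. Peyr\'e, ``Exact support recovery for sparse spikes deconvolution,'' \emph{Found. Comput. Math.}, vol.~15, 2015. arXiv:1306.6909.
\bibitem{CF} E. J. Cand\`es and C. Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Comm. Pure Appl. Math.}, vol.~67, 2014.
\bibitem{W} M. J. Wainwright, ``Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso),'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{LT} Q. Li and G. Tang, ``Approximate support recovery of atomic line spectral estimation: A tale of resolution and precision,'' arXiv:1612.01459.
\bibitem{DDP} Q. Denoyelle, V. Duval and G. Peyr\'e, ``Support recovery for sparse deconvolution of positive measures,'' arXiv:1506.08264.
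\bibitem{PKP} C. Poon, N. Keriven and G. Peyr\'e, ``Support localization and the Fisher metric for off-the-grid sparse regularization,'' \emph{AISTATS}, 2019. arXiv:1810.03340.
\bibitem{GP} M. Golbabaee and C. Poon, ``An off-the-grid approach to multi-compartment magnetic resonance fingerprinting,'' arXiv:2011.11193.
\bibitem{HLW} X. He, P. Liu and J. Wang, ``Two-point resolution in spectral super-resolution,'' arXiv:2605.04601.
\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, vol.~I, 3rd ed., Cambridge University Press, 2002.
\end{thebibliography}

\end{document}
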